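\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\la}{\lambda}

\begin{document}

\title{Bi-Lagrangian Grassmannians and lecture hall partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental group and the integral cohomology ring of the bi-Lagrangian Grassmannian of an arbitrary complex pencil of skew-symmetric forms, solving a problem of Kozlov. First, we resolve this variety by a tower of Lagrangian Grassmannians and find its singular locus. Second, we pave it by affine spaces and show that it is simply connected. Third, we identify its cohomology with an explicit ring of Schur $Q$-functions, which has a basis labeled by a generalization of lecture hall partitions. For real pencils we obtain the fundamental group and the cohomology ring modulo two.
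\end{abstract}

\maketitle

\section{Introduction}
A subspace is called bi-Lagrangian for a pencil of skew-symmetric forms if it is maximal isotropic for almost all forms of the pencil. Such subspaces are the linear models for complete families of functions that commute with respect to two compatible Poisson brackets. They form a projective variety, the bi-Lagrangian Grassmannian. Its study was proposed by Bolsinov and appears in the problem lists \cite{BIT17,BMMT18}.

The systematic theory is due to Kozlov \cite{Ko24}. He showed that every bi-Lagrangian Grassmannian is a product of varieties $Y(\la)$, one for each eigenvalue of the pencil. Here $\la=(\la_1\ge\dots\ge\la_n)$ is a partition of an integer $N$, and $Y(\la)$ consists of the Lagrangian subspaces of $\bC^{2N}$ that are invariant under a nilpotent self-adjoint operator of Jordan type $(\la_1,\la_1,\dots,\la_n,\la_n)$. In other words, it is a Lagrangian quiver Grassmannian for the loop quiver. Kozlov proved that $Y(\la)$ is connected of dimension $\sum_i i\la_i$, described the open orbit of the automorphism group of the pencil, and showed that this group may have infinitely many orbits. He left open the computation of the fundamental group and of the cohomology ring \cite[Problem~14.11]{Ko24}. This is the problem that we solve.

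Some cases are known. For a general nondegenerate pencil the variety is a product of projective lines \cite{Ku15}. For rectangular $\la$ it is a Schubert variety in a symplectic affine Grassmannian, and its homology is described by Bott's generating varieties \cite{Bo58,LM11}. For arbitrary $\la$, related counts of submodules over finite fields are expressed through Hall--Littlewood polynomials in \cite{SVP25}; such counts do not see the ring structure. See also \cite{FK26} for the Betti numbers of varieties of bi-isotropic subspaces of a general pencil in odd dimension.

Let $m_1\le\dots\le m_e$ be the lengths of the columns of $\la$, and let $\LG(m)$ be the Lagrangian Grassmannian of $\bC^{2m}$. We start with the geometry.

\begin{theoremA}[Theorem~\ref{thm:geometry}]
The variety $Y(\la)$ is irreducible. It is resolved by an iterated bundle with fibers $\LG(m_1),\dots,\LG(m_e)$, and the resolution is an isomorphism over the smooth locus. A point $L$ is smooth if and only if the operator has Jordan type $\la$ on $L$.
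\end{theoremA}

In particular $Y(\la)$ is smooth exactly when $\la_1\le1$, which is the criterion requested in \cite[Problem~5.3]{BMMT18}. Next we turn to the topology of $Y(\la)$ and of its set of real points $Y_\bR(\la)$.

\begin{theoremA}[Theorems~\ref{thm:cells} and~\ref{thm:pi1}]
The variety $Y(\la)$ has an affine paving with $\prod_i(\la_i+1)$ cells and is simply connected. For $\la\neq\emptyset$ one has $\pi_1(Y_\bR(\la))\cong\bZ$.
\end{theoremA}

The Schubert classes $\sigma_\mu$ of $\LG(m)$ are labeled by the set $D(m)$ of strict partitions with parts at most $m$. We add partitions componentwise. The main result is the following.

\begin{theoremA}[Theorems~\ref{thm:ring} and~\ref{thm:real}]
The restriction map from $H^*(\LG(N);\bZ)$ to $H^*(Y(\la);\bZ)$ is surjective, and the classes $\sigma_\mu$ with $\mu\in D(m_1)+\dots+D(m_e)$ restrict to a basis. The ring $H^*(Y(\la);\bZ)$ is isomorphic to the subring of $\bigotimes_{k=1}^eH^*(\LG(m_k);\bZ)$ generated by
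\[
\sum_{r_1+\dots+r_e=r}\sigma_{r_1}\otimes\dots\otimes\sigma_{r_e},\qquad r=1,\dots,N.
\]
Reducing this ring modulo $2$ and halving the degrees gives $H^*(Y_\bR(\la);\bF_2)$.
\end{theoremA}

For rectangular $\la$ the labels are bounded lecture hall partitions \cite{BE97}. Theorem~3 is an analogue of the description of the cohomology of Springer fibers by De Concini and Procesi \cite{DP81}. Corollary~\ref{cor:tanisaki} makes the analogy precise over $\bQ$.

Two natural questions are not answered here:
\begin{itemize}
\item whether $Y(\la)$ is always normal and Cohen--Macaulay;
\item what the cohomology of $Y_\bR(\la)$ is with integral coefficients.
\end{itemize}

Section~\ref{sec:background} introduces $Y(\la)$ and collects the facts on Schur $Q$-functions that we use. Section~\ref{sec:resolution} constructs the resolution. Section~\ref{sec:cells} treats the paving and the homotopy groups. In Section~\ref{sec:ring} we compute the cohomology ring: the paving gives its rank, and the resolution detects a basis. Appendix~\ref{sec:data} lists some Poincar\'e polynomials.

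\section{Background}\label{sec:background}
\subsection{Symplectic modules}
We use the following conventions:
\begin{itemize}
\item varieties are complex and reduced, and $[m]=\{1,\dots,m\}$;
\item $\la=(\la_1\ge\dots\ge\la_n>0)$ is a partition, $N=|\la|$ and $e=\la_1$;
\item $m_k=\#\{i\mid\la_i\ge e+1-k\}$ for $k\in[e]$, so that $1\le m_1\le\dots\le m_e=n$;
\item $\ell(\nu)$ is the number of nonzero parts of a partition $\nu$;
\item a tautological bundle is denoted by the same letter as its fiber.
\end{itemize}

A \emph{symplectic module} is a symplectic vector space $(V,\omega)$ with a nilpotent operator $t$ such that $\omega(tx,y)=\omega(x,ty)$. Let $V_\la$ be the symplectic module with basis $t^ru_i,\ t^rv_i$ for $i\in[n]$ and $0\le r<\la_i$, where $t^{\la_i}u_i=t^{\la_i}v_i=0$ and
\[
\omega(t^ru_i,t^sv_j)=\delta_{ij}\delta_{r+s,\la_i-1},\qquad \omega(t^ru_i,t^su_j)=\omega(t^rv_i,t^sv_j)=0.
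\]
By the Jordan--Kronecker theorem (see \cite{Ko24}), every complex or real symplectic module is isomorphic to a unique $V_\la$. We call $\la$ its \emph{type}.

\subsection{The bi-Lagrangian Grassmannian}
\begin{dfn}
We set $Y(\la)=\{L\in\LG(V_\la)\mid tL\subseteq L\}$. Its set of real points is denoted by $Y_\bR(\la)$.
\end{dfn}

This is the bi-Lagrangian Grassmannian of the pencil spanned by $\omega(x,y)$ and $\omega(tx,y)$. The variety $Y(\emptyset)$ is a point.

\begin{rem}\label{rem:product}
By \cite[Section~3]{Ko24}, the bi-Lagrangian Grassmannian of a complex pencil is isomorphic to $\prod_zY(\la(z))$. Here $z\in\bC\bP^1$ runs over the eigenvalues, the Jordan blocks of the pencil at $z$ have sizes $2\la(z)_i$, and the Kronecker blocks do not contribute. For a real pencil we take real points. A real eigenvalue then contributes $Y_\bR(\la(z))$, and a pair of conjugate eigenvalues contributes one copy of $Y(\la(z))$. Hence it is enough to study $Y(\la)$ and $Y_\bR(\la)$.
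\end{rem}

\begin{lem}\label{lem:top}
Let $W$ be a complex or real symplectic module whose type has largest part $j$, with multiplicity $m$. Put $T=t^{j-1}W$.
\begin{enumerate}
\item The formula $\langle x,t^{j-1}y\rangle=\omega(x,y)$ defines a symplectic form on $T$, and $\dim T=2m$. Every element of $Sp(T)$ is induced by an automorphism of $W$.
\item Let $E\subseteq T$ be $\langle\,,\rangle$-isotropic of dimension $s$. Then $tE=0$ and $E$ is $\omega$-isotropic. The type of $E^\perp/E$ is obtained by replacing $s$ of the parts $j$ by $j-1$.
\item Let $L\subseteq W$ be a $t$-invariant Lagrangian subspace. Then $I=t^{j-1}L$ is isotropic in $T$. A Lagrangian subspace of $T$ lies in $L$ if and only if it contains $I$.
\end{enumerate}
\end{lem}

\begin{proof}
The form is well defined because $T=(\ker t^{j-1})^\perp$. The vectors $t^{j-1}u_i,\ t^{j-1}v_i$ with $i\in[m]$ are a symplectic basis of $T$. The orthogonal summand of $W$ generated by these $u_i,v_i$ is the tensor product of $T$ with a truncated polynomial ring, so $Sp(T)$ acts on it. This proves (1).

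For (2) we may therefore assume that $E$ is spanned by the $t^{j-1}v_i$ with $i\in[s]$. For these $i$, the vectors $tu_i$ and $v_i$ generate a standard block of $E^\perp/E$ with part $j-1$. The other blocks do not change.

For (3), the orthogonal complement of $I$ in $T$ is $T\cap L^\perp=T\cap L$. It contains $I$ because $L$ is invariant. Both claims follow.
\end{proof}

\subsection{Schur $Q$-functions}\label{sec:Q}
Put $Q(z)=1+Q_1z+Q_2z^2+\cdots$ and
\[
\Gamma=\bZ[Q_1,Q_2,\dots]/\bigl(Q(z)Q(-z)=1\bigr),\qquad \Gamma_m=\Gamma/(Q_r\mid r>m).
\]
We need three standard facts. For the first see \cite{Pr91}, and for the other two see \cite[Chapter~III, \S\S2, 5, 8]{Ma95}.
\begin{enumerate}
\item[(Q1)] The Schur $Q$-functions $Q_\mu$, with $\mu$ strict, form a basis of $\Gamma$. Those with $\mu\in D(m)$ form a basis of $\Gamma_m$, and the others vanish in $\Gamma_m$. The assignment $Q_r\mapsto c_r(L^*)$ is an isomorphism $\Gamma_m\cong H^*(\LG(m);\bZ)$, which sends $Q_\mu$ to $\sigma_\mu$.
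\item[(Q2)] Let $\Delta\colon\Gamma\to\Gamma^{\otimes e}$ be the ring homomorphism $Q(z)\mapsto Q(z)^{\otimes e}$. The coefficient of $Q_{\nu^1}\otimes\dots\otimes Q_{\nu^e}$ in $\Delta Q_\mu$ equals the coefficient of $P_\mu$ in the product $P_{\nu^1}\cdots P_{\nu^e}$ of Schur $P$-functions.
\item[(Q3)] The lexicographically largest monomial of $P_\nu$ is $x^\nu$, with coefficient $1$. Hence $P_{\nu^1}\cdots P_{\nu^e}$ equals $P_{\nu^1+\dots+\nu^e}$ plus a combination of functions $P_\mu$ with $\mu$ lexicographically smaller.
\end{enumerate}
For the real Lagrangian Grassmannian, $Q_r\mapsto w_r(L)$ identifies the exterior algebra $\Gamma_m\otimes\bF_2$ with the cohomology ring modulo $2$ \cite{Bo53}.

\section{A tower of Lagrangian Grassmannians}\label{sec:resolution}
\subsection{Construction of the tower}
The following definition extends the convolution resolution of an affine Schubert variety to arbitrary $\la$.

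\begin{dfn}
Let $Z(\la)$ be the variety of chains $0=L_0\subset L_1\subset\dots\subset L_e$ of $t$-invariant isotropic subspaces of $V=V_\la$ such that, for every $k\in[e]$, the space $E_k=L_k/L_{k-1}$ is a Lagrangian subspace of
\[
T_k=t^{e-k}W_k,\qquad\text{where } W_k=L_{k-1}^\perp/L_{k-1}.
\]
\end{dfn}

By Lemma~\ref{lem:top} and induction on $k$, the module $W_k$ has type $(\min(\la_i,e+1-k))_i$. Thus $T_k$ is a symplectic vector bundle of rank $2m_k$ over the variety of choices of $L_1,\dots,L_{k-1}$. It follows that $Z(\la)$ is an iterated bundle with fibers $\LG(m_1),\dots,\LG(m_e)$. It is smooth, projective and irreducible of dimension
\[
d=\sum_k\binom{m_k+1}{2}=\sum_ii\la_i.
\]
Since $\dim L_e=\sum_k m_k=N$, we have a morphism
\[
\pi\colon Z(\la)\longrightarrow Y(\la),\qquad (L_k)_k\longmapsto L_e.
\]

\begin{prop}\label{prop:tower}
Sending $Q_r$ in the $k$-th factor to $c_r(E_k^*)$ defines a ring isomorphism
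\[
\Gamma_{m_1}\otimes\dots\otimes\Gamma_{m_e}\cong H^*(Z(\la);\bZ).
\]
\end{prop}

\begin{proof}
Let $\widetilde T_k=t^{e-k}L_{k-1}^\perp+L_{k-1}$ be the preimage of $T_k$ in $V$. Induction on $k$ gives $L_k\subseteq\widetilde T_k\subseteq t^{e-k}V$. As $tT_k=0$, we get
\[
\widetilde T_k\subseteq\{x\in t^{e-k}V\mid tx\in L_{k-1}\}.
\]
The map $t\colon t^{e-k}V\to t^{e-k+1}V$ is onto, its kernel has dimension $2m_k$, and its target contains $L_{k-1}$. So both sides of the inclusion have dimension $2m_k+\dim L_{k-1}$, and they are equal. We obtain two exact sequences of bundles on $Z(\la)$:
\begin{equation}\label{eq:sequences}
0\to\mathcal O^{2m_k}\to\widetilde T_k\xrightarrow{\,t\,}L_{k-1}\to0,\qquad
0\to L_{k-1}\to\widetilde T_k\to T_k\to0.
\end{equation}
Hence $c(T_k)=1$. Since $T_k/E_k\cong E_k^*$, this means $c(E_k)c(E_k^*)=1$, so the homomorphism in the statement is well defined. It is bijective by (Q1) and the Leray--Hirsch theorem.
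\end{proof}

\subsection{Irreducibility and the singular locus}
Let $Y(\la)^\circ$ be the set of those $L\in Y(\la)$ on which $t$ has Jordan type $\la$. Equivalently, $\dim t^{e-k}L=m_1+\dots+m_k$ for all $k\in[e]$.

\begin{lem}\label{lem:fibers}
The map $\pi$ is surjective. Its fiber over $L$ is a single point if and only if $L\in Y(\la)^\circ$. The set $Y(\la)^\circ$ is open and nonempty, and $\pi$ is an isomorphism over it.
\end{lem}

\begin{proof}
Let $L\in Y(\la)$, and suppose that $L_1,\dots,L_{k-1}\subseteq L$ have been chosen. Apply Lemma~\ref{lem:top}(3) to $L/L_{k-1}\subseteq W_k$. The possible choices of $L_k\subseteq L$ correspond to the Lagrangian subspaces of $T_k$ that contain the isotropic subspace $t^{e-k}(L/L_{k-1})$. So every partial chain in $L$ can be completed, and $\pi$ is onto.

If the fiber is one point, then every choice is unique. Thus $L_k=t^{e-k}L+L_{k-1}$ for all $k$. By induction $L_k=t^{e-k}L$, and so $L\in Y(\la)^\circ$.

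For every point of the fiber we have $t^{e-k}L\subseteq L_k$. Hence $\dim t^{e-k}L\le m_1+\dots+m_k$ on $Y(\la)$, and $Y(\la)^\circ$ is open. It contains the span of all the vectors $t^rv_i$. On $Y(\la)^\circ$ the ranks are constant and $L_k=t^{e-k}L$, so $L\mapsto(t^{e-k}L)_k$ is a morphism inverse to $\pi$.
\end{proof}

\begin{thm}\label{thm:geometry}
The variety $Y(\la)$ is irreducible, $\pi$ is a resolution of singularities, and the smooth locus of $Y(\la)$ equals $Y(\la)^\circ$. In particular, $Y(\la)$ is smooth if and only if $\la_1\le1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fibers}, $Y(\la)$ is irreducible, $\pi$ is birational and $Y(\la)^\circ$ is smooth. It remains to show that there are no other smooth points.

Let $h_k$ be the divisor class of $\det L_k^*$. It is nef, being pulled back from a Grassmannian. The relative cotangent bundle of the $k$-th step of the tower is $S^2E_k$. Therefore
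\[
K_{Z(\la)}=\sum_{k=1}^e(m_k+1)(h_{k-1}-h_k)=\sum_{k=1}^{e-1}(m_{k+1}-m_k)h_k-(n+1)h_e.
\]
As $h_e$ is pulled back from $Y(\la)$, the class $K_{Z(\la)}$ is $\pi$-nef.

Now restrict $\pi$ to the preimage of the smooth locus of $Y(\la)$. The divisor of its Jacobian determinant is effective, exceptional and $\pi$-nef. Such a divisor is zero by the negativity lemma \cite[Lemma~3.39]{KM98}. So over the smooth locus $\pi$ is \'etale, proper and birational, hence an isomorphism. By Lemma~\ref{lem:fibers} the smooth locus lies in $Y(\la)^\circ$.

If $e\le1$ then $Y(\la)=\LG(n)$. If $e\ge2$, let $L$ be the submodule generated by $t^{e-1}u_1,\ tv_1,\ v_2,\dots,v_n$. It is Lagrangian and $\dim t^{e-1}L=m_1-1$, so it is a singular point.
\end{proof}

\section{Cells and homotopy groups}\label{sec:cells}
\subsection{A recursive decomposition}
As in Spaltenstein's paving of Springer fibers \cite{Sp76}, we argue by induction on the diagram. Let $\la\ne\emptyset$. We write $\la^-$ for the partition obtained by lowering one largest part by $1$, and we put $\bar\la=(\la_2,\dots,\la_n)$. Set $u=u_1$, $v=v_1$ and $R=\bC[t]/(t^e)$, so that
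\[
V_\la=Ru\oplus Rv\oplus V_{\bar\la}.
\]
Let $f=t^{e-1}v$. By Lemma~\ref{lem:top}(2), the map $L\mapsto L/\bC f$ identifies the closed subvariety $\{L\in Y(\la)\mid f\in L\}$ with $Y(\la^-)$. Let $U$ be its complement.

\begin{lem}\label{lem:open}
There is a morphism $\rho\colon U\to Y(\bar\la)$ with the following property. Let $C\subseteq Y(\bar\la)$ be locally closed, and let $K$ be a complement to the tautological subbundle in $C\times V_{\bar\la}$. If $K$ is algebraic (respectively continuous), then $\rho^{-1}(C)$ is isomorphic (respectively homeomorphic) to the vector bundle $R\times K$ of rank $N$ over $C$. The same holds over $\bR$.
\end{lem}

\begin{proof}
The form
\[
\Omega(x,y)=\sum_{r=0}^{e-1}\omega(t^rx,y)\,t^{e-1-r}\in R
\]
is $R$-bilinear and alternating, and $\Omega(u,v)=1$. A submodule is $\omega$-isotropic if and only if it is $\Omega$-isotropic. For $\bar L\in Y(\bar\la)$, $c\in R$ and $y\in V_{\bar\la}$ put
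\begin{equation}\label{eq:L}
L=R\,(u+cv+y)\oplus\{x+\Omega(x,y)v\mid x\in\bar L\}.
\end{equation}
This is a submodule of dimension $e+|\bar\la|=N$. Each summand is isotropic, and
\[
\Omega\bigl(u+cv+y,\;x+\Omega(x,y)v\bigr)=\Omega(x,y)+\Omega(y,x)=0.
\]
Since $\omega(u+cv+y,f)=1$, we conclude that $L\in U$.

Conversely, let $L\in U$. Then $\omega(L,f)\neq0$, so the coefficient of $u$ defines a surjection $L\to R$. Choose $w=u+cv+y\in L$. The kernel of the surjection has dimension $N-e$ and consists of vectors $x+av$ with $x\in V_{\bar\la}$ and $a\in R$. Orthogonality to $w$ forces $a=\Omega(x,y)$. Hence the kernel projects isomorphically onto an isotropic submodule $\bar L\subseteq V_{\bar\la}$ of dimension $N-e$. Thus $L$ has the form \eqref{eq:L}, and we set $\rho(L)=\bar L$.

The vector $w$ is unique up to the kernel. So for $\bar L\in C$ there is exactly one choice of $w$ with $y$ in the fiber of $K$. Both $\bar L$ and this $w$ are obtained from $L$ by linear algebra of constant rank. Therefore $\rho$ is a morphism, and the bijection $R\times K\to\rho^{-1}(C)$ has an algebraic (respectively continuous) inverse.
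\end{proof}

An \emph{affine paving} is a filtration by closed subvarieties whose successive differences are affine spaces. We write $p_\la(q)=\sum_i\operatorname{rk}H^{2i}(Y(\la);\bZ)\,q^i$.

\begin{thm}\label{thm:cells}
The variety $Y(\la)$ has an affine paving, defined over $\bR$, with $\prod_i(\la_i+1)$ cells. Hence $H^*(Y(\la);\bZ)$ is free of this rank and vanishes in odd degrees. Moreover, $p_\emptyset=1$ and
\begin{equation}\label{eq:recursion}
p_\la(q)=p_{\la^-}(q)+q^{|\la|}\,p_{\bar\la}(q).
\end{equation}
\end{thm}

\begin{proof}
By induction on $|\la|$, both $Y(\la^-)$ and $Y(\bar\la)$ are paved. Let $C$ be a cell of $Y(\bar\la)$. An algebraic complement $K$ defined over $\bR$ exists because $C$ is affine, and it is trivial by the Quillen--Suslin theorem. By Lemma~\ref{lem:open}, $\rho^{-1}(C)$ is an affine space of dimension $\dim C+N$. The cells of $Y(\la^-)$, followed by the sets $\rho^{-1}(C)$, pave $Y(\la)$. This gives \eqref{eq:recursion}. The number of cells is
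\[
\la_1\prod_{i\ge2}(\la_i+1)+\prod_{i\ge2}(\la_i+1)=\prod_{i\ge1}(\la_i+1).\qedhere
\]
\end{proof}

\subsection{The fundamental group}
\begin{lem}\label{lem:connectivity}
The pair $(Y(\la),Y(\la^-))$ is $(2N-1)$-connected, and the pair $(Y_\bR(\la),Y_\bR(\la^-))$ is $(N-1)$-connected.
\end{lem}

\begin{proof}
Denote either pair by $(Y,Y^-)$. By Lemma~\ref{lem:open}, $Y\setminus Y^-$ is a real vector bundle of rank $r=2N$, respectively $r=N$, over a compact polyhedron. As the pair is compact and semialgebraic, $Y^-$ is a strong deformation retract of an open neighborhood $\mathcal N$. The compact set $Y\setminus\mathcal N$ lies in an open disc bundle $B$ of sufficiently large radius. The space $Y$ is obtained from $Y\setminus B$ by attaching cells of dimension at least $r$. So for $k<r$, every map $(D^k,S^{k-1})\to(Y,Y^-)$ can be deformed, relative to the boundary, into $Y\setminus B\subseteq\mathcal N$ and then into $Y^-$.
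\end{proof}

\begin{thm}\label{thm:pi1}
The variety $Y(\la)$ is simply connected, and $\pi_1(Y_\bR(\la))\cong\bZ$ for $\la\ne\emptyset$. Consequently, the bi-Lagrangian Grassmannian of a complex pencil is simply connected. For a real pencil its fundamental group is $\bZ^s$, where $s$ is the number of distinct eigenvalues in $\bR\bP^1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:connectivity} and induction, all these spaces are connected and the map $\pi_1(Y(\la^-))\to\pi_1(Y(\la))$ is onto. Since $Y(\emptyset)$ is a point, $Y(\la)$ is simply connected.

In the real case the corresponding map is onto for $N\ge2$. So $\pi_1(Y_\bR(\la))$ is generated by a copy of the circle $Y_\bR(1)=\bR\bP^1$. This circle consists of all real Lagrangian subspaces containing a fixed isotropic subspace of dimension $N-1$. Its Maslov index is $\pm1$, so it has infinite order already in the fundamental group of the real Lagrangian Grassmannian. The last two claims follow from Remark~\ref{rem:product}.
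\end{proof}

\begin{cor}
For $1\le k\le2n\la_n$ one has $\pi_k(Y(\la))\cong\pi_{k+1}(Sp(n))$, where $Sp(n)$ is the compact symplectic group of rank $n$.
\end{cor}

\begin{proof}
Put $b=\la_n$. Iterating the operation $\la\mapsto\la^-$ leads to the rectangle $(b^n)$, both from $\la$ and from any rectangle $(a^n)$ with $a\ge b$. All pairs that occur are $(2nb+1)$-connected by Lemma~\ref{lem:connectivity}. Hence $\pi_k(Y(\la))\cong\pi_k(Y(a^n))$ for $k\le2nb$.

By Lemma~\ref{lem:top}(1), at each step $f$ may be any nonzero vector of the corresponding space $T$. So we can arrange that $Y(a^n)\subset Y((a+2)^n)$ is the locus where $L\supseteq\ker t$. For $a=2c$, the variety $Y(a^n)$ parametrizes the self-dual lattices between $t^c\bC[[t]]^{2n}$ and $t^{-c}\bC[[t]]^{2n}$. The union over all $c$ is therefore the affine Grassmannian of $Sp_{2n}(\bC)$, which is homotopy equivalent to $\Omega Sp(n)$ \cite[Chapter~8]{PS86}.
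\end{proof}

\section{The cohomology ring}\label{sec:ring}
\subsection{Lecture hall partitions of shape $\la$}
We identify a partition in $D(m)$ with its set of parts, a subset of $[m]$.

\begin{dfn}
A tuple $\nu=(\nu^1,\dots,\nu^e)\in D(m_1)\times\dots\times D(m_e)$ is \emph{packed} if, for every $k<e$, the partition $\nu^{k+1}$ contains the $\ell(\nu^k)$ largest elements of $[m_{k+1}]$. The set of \emph{lecture hall partitions of shape $\la$} is
\[
\LH(\la)=\{\nu^1+\dots+\nu^e\mid\nu\text{ is packed}\}\subseteq D(N).
\]
\end{dfn}

\begin{lem}\label{lem:count}
A packed tuple is determined by its sum, and the number of packed tuples is $\prod_i(\la_i+1)$.
\end{lem}

\begin{proof}
The $i$-th part of $\nu^k$ is at most $c_{ik}=\max(m_k-i+1,0)$. If $\nu$ is packed and $\nu^k_i>0$, then $\nu^{k'}_i=c_{ik'}$ for all $k'>k$. Hence the sum $\mu$ determines $\nu^e,\dots,\nu^1$ successively by
\[
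\nu^k_i=\min\bigl(c_{ik},\ \mu_i-\nu^{k+1}_i-\dots-\nu^e_i\bigr).
\]

Fix $0=l_0\le l_1\le\dots\le l_e$ with $l_k\le m_k$. The number of packed tuples with $\ell(\nu^k)=l_k$ for all $k$ is
\[
\prod_{k=1}^e\binom{m_k-l_{k-1}}{l_k-l_{k-1}}.
\]
This is also the number of chains $A_1\subseteq\dots\subseteq A_e$ with $A_k\subseteq[m_k]$ and $\#A_k=l_k$. So it is enough to count all such chains. An element $i\in[n]$ belongs to $[m_k]$ precisely for the last $\la_i$ values of $k$. A chain is therefore the same as a choice of the numbers $\#\{k\mid i\in A_k\}\in\{0,\dots,\la_i\}$ for $i\in[n]$.
\end{proof}

\begin{rem}\label{rem:rectangle}
For $\la=(e^n)$, the set $\LH(\la)$ consists of the partitions $\mu$ with at most $n$ parts such that
\[
e\ge\frac{\mu_1}{n}\ge\frac{\mu_2}{n-1}\ge\dots\ge\frac{\mu_n}{1}\ge0.
\]
Indeed, for $e=1$ these inequalities describe $D(n)$, and they are additive. Conversely, if they hold, then the formula in the last proof gives a packed tuple with sum $\mu$. Without the bound $e$, these are the lecture hall partitions of \cite{BE97}.
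\end{rem}

\subsection{Integral cohomology}
Let $\Delta_\la$ be the composition of $\Delta$ with the projection $\Gamma^{\otimes e}\to\Gamma_{m_1}\otimes\dots\otimes\Gamma_{m_e}$.

\begin{thm}\label{thm:ring}
The restrictions of the Schubert classes $\sigma_\mu$ with $\mu\in\LH(\la)$ form a basis of $H^*(Y(\la);\bZ)$. The map $\pi^*$ is injective and induces a ring isomorphism
\[
H^*(Y(\la);\bZ)\cong\Delta_\la(\Gamma)\subseteq\Gamma_{m_1}\otimes\dots\otimes\Gamma_{m_e}.
\]
Moreover, $\LH(\la)=D(m_1)+\dots+D(m_e)$.
\end{thm}

\begin{proof}
Consider the maps
\[
\Gamma\xrightarrow{\ \alpha\ }H^*(Y(\la);\bZ)\xrightarrow{\ \pi^*\ }\Gamma_{m_1}\otimes\dots\otimes\Gamma_{m_e}\xrightarrow{\ \beta\ }\bZ^{\LH(\la)}.
\]
Here $\alpha(Q_r)=c_r(L^*)$, so that $\alpha(Q_\mu)$ is the restriction of $\sigma_\mu$. The target of $\pi^*$ is identified by Proposition~\ref{prop:tower}. The $\mu$-th coordinate of $\beta$ is the coefficient of $Q_{\nu^1}\otimes\dots\otimes Q_{\nu^e}$, where $\nu$ is the packed tuple with sum $\mu$.

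The bundle $\pi^*L$ has a filtration with quotients $E_1,\dots,E_e$. Hence $\pi^*\alpha=\Delta_\la$ by the Whitney formula. By (Q2) and (Q3), the $\mu$-th coordinate of $\beta\Delta_\la(Q_\kappa)$ is $1$ for $\kappa=\mu$, and is $0$ if $\kappa$ is lexicographically larger than $\mu$. Let $M\subseteq\Gamma$ be the span of the $Q_\kappa$ with $\kappa\in\LH(\la)$. The restriction of $\beta\pi^*\alpha$ to $M$ has a unitriangular matrix, so it is an isomorphism onto $\bZ^{\LH(\la)}$.

In particular $\beta\pi^*$ is surjective. Its source and target are free abelian groups of the same rank $\prod_i(\la_i+1)$, by Theorem~\ref{thm:cells} and Lemma~\ref{lem:count}. So $\beta\pi^*$ is an isomorphism. It follows that $\pi^*$ is injective and that $\alpha$ maps $M$ isomorphically onto $H^*(Y(\la);\bZ)$. As $\alpha$ is onto, the image of $\pi^*$ is $\Delta_\la(\Gamma)$.

Finally, let $S=D(m_1)+\dots+D(m_e)$, and choose for each $\mu\in S$ one tuple with sum $\mu$. The same triangularity shows that the classes $\alpha(Q_\mu)$ with $\mu\in S$ are linearly independent. Thus $\#S\le\#\LH(\la)$. Since $S\supseteq\LH(\la)$, the two sets are equal.
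\end{proof}

For rectangular $\la$, the count in Lemma~\ref{lem:count} and the last statement of the theorem are known properties of lecture hall polytopes \cite{CLS05,HOT18}.

\begin{rem}\label{rem:relations}
The theorem also gives all relations. By (Q2), a class $\sum_\kappa a_\kappa\sigma_\kappa$ vanishes on $Y(\la)$ if and only if the linear form $P_\kappa\mapsto a_\kappa$ vanishes on $P_{\nu^1}\cdots P_{\nu^e}$ for every packed tuple $\nu$. So any Schubert class is expanded in the basis by solving a unitriangular system. Also, as $\pi$ is birational, $Y(\la)$ has the same Pl\"ucker degree as $\LG(m_1)\times\dots\times\LG(m_e)$.
\end{rem}

\begin{example}
Let $\la=(3,1)$. Then $(m_1,m_2,m_3)=(1,1,2)$ and
\[
\LH(\la)=\{\emptyset,\ (1),\ (2),\ (3),\ (2,1),\ (4),\ (3,1),\ (4,1)\}.
\]
Since $P_1P_1P_{21}=P_{41}+P_{32}$, the ring $H^*(Y(3,1);\bZ)$ is the quotient of $H^*(\LG(4);\bZ)$ by the relations $\sigma_{32}=\sigma_{41}$ and $\sigma_\mu=0$ for $|\mu|>5$.
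\end{example}

\subsection{Comparison with Springer fibers}
Let $\la'$ be the conjugate partition, and put $d_s=\la'_{N-s+1}+\dots+\la'_N$. The Tanisaki ideal $I_\la\subset\bQ[y_1,\dots,y_N]$ is generated by the elementary symmetric polynomials $e_r(y_i\mid i\in A)$, where $A\subseteq[N]$ and $r>\#A-d_{\#A}$. The quotient $R_\la$ is the cohomology ring of the Springer fiber of type $\la$ \cite{DP81,Ta82}. Its graded Frobenius character is $\sum_\kappa\widetilde K_{\kappa\la}(q)s_\kappa$, where the $\widetilde K_{\kappa\la}$ are the cocharge Kostka--Foulkes polynomials \cite{GP92}. Let $I_\la^{(2)}\subset\bQ[x_1,\dots,x_N]$ be the ideal generated by $I_\la$ after the substitution $y_i=x_i^2$.

\begin{cor}\label{cor:tanisaki}
There is a ring isomorphism
\[
H^*(Y(\la);\bQ)\cong\bigl(\bQ[x_1,\dots,x_N]/I^{(2)}_\la\bigr)^{S_N},\qquad c_r(L^*)\mapsto e_r(x).
\]
In particular, $p_\la(q)=\sum_\kappa\widetilde K_{\kappa\la}(q^2)\,s_\kappa(1,q)$.
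\end{cor}

\begin{proof}
Split $[N]$ into blocks of sizes $m_1,\dots,m_e$. Let $J\subset\bQ[y]$ be generated by the elementary symmetric polynomials of positive degree in each block. Under the action of $\bQ[y]$ by differentiation, $J$ is the annihilator of the product of the Vandermonde determinants of the blocks. By \cite{BG92}, $I_\la$ is the common annihilator of all permutations of this product. Thus $I_\la=\bigcap_{w\in S_N}wJ$. Since $\bQ[x]$ is free over $\bQ[y]$, we also have $I^{(2)}_\la=\bigcap_wwJ^{(2)}$.

Sending $Q_r$ in the $k$-th factor to the $r$-th elementary symmetric polynomial in the $k$-th block of the $x_i$ embeds $\bigotimes_k\Gamma_{m_k}\otimes\bQ$ in $\bQ[x]/J^{(2)}$. By Theorem~\ref{thm:ring}, $H^*(Y(\la);\bQ)$ is the image of $\bQ[x]^{S_N}$ in this ring. A symmetric polynomial lies in $J^{(2)}$ if and only if it lies in $I^{(2)}_\la$. This proves the first claim. The second follows because $\bQ[x]/I^{(2)}_\la$ is isomorphic, as a graded $S_N$-module, to $R_\la\otimes(\bQ\oplus\bQ x)^{\otimes N}$, with the degrees of $R_\la$ doubled.
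\end{proof}

\subsection{The real case}
\begin{thm}\label{thm:real}
The assignment $c_r(L^*)\mapsto w_r(L)$ defines a ring isomorphism
\[
H^{2*}(Y(\la);\bZ)\otimes\bF_2\cong H^*(Y_\bR(\la);\bF_2).
\]
\end{thm}

\begin{proof}
The real points $Z_\bR(\la)$ form a tower of real Lagrangian Grassmannians. The sequences \eqref{eq:sequences} give $w(E_k)^2=w(T_k)=1$. As in Proposition~\ref{prop:tower}, we get
\[
H^*(Z_\bR(\la);\bF_2)\cong\Gamma_{m_1}\otimes\dots\otimes\Gamma_{m_e}\otimes\bF_2.
\]
By Theorem~\ref{thm:cells}, $Y_\bR(\la)$ is paved by $\prod_i(\la_i+1)$ real cells. The long exact sequences for cohomology with compact supports show that $\dim H^*(Y_\bR(\la);\bF_2)\le\#\LH(\la)$.

Now define $\alpha$ and $\beta$ over $\bF_2$ as in the proof of Theorem~\ref{thm:ring}, using Stiefel--Whitney classes. The matrix of $\beta\pi^*\alpha$ on $M\otimes\bF_2$ is still unitriangular. So $\beta\pi^*$ is surjective, and it is bijective by the dimension bound. Hence $\alpha$ is onto and $\pi^*$ is injective. Thus $H^*(Y_\bR(\la);\bF_2)$ is the quotient of $\Gamma\otimes\bF_2$ by the kernel of $\Delta_\la\otimes\bF_2$. The same is true for $H^*(Y(\la);\bZ)\otimes\bF_2$, because in the complex case $\pi^*$ is a split injection.
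\end{proof}

Together with Remark~\ref{rem:product} and the K\"unneth formula, Theorems~\ref{thm:ring} and~\ref{thm:real} give the integral cohomology ring for every complex pencil, and the cohomology ring modulo $2$ for every real pencil.

\appendix
\section{Examples of small size}\label{sec:data}
The table lists the Euler characteristic $\chi$, the Pl\"ucker degree and the coefficients of $p_\la(q)$ in increasing order of degree. They are computed from Theorem~\ref{thm:cells} and Remark~\ref{rem:relations}.
\[
\begin{array}{c|c|c|l}
\la&\chi&\deg&\text{coefficients of }p_\la\\ \hline
(2,1)&6&8&1,1,1,2,1\\
(3,1)&8&40&1,1,1,2,2,1\\
(2,2)&9&80&1,1,1,2,2,1,1\\
(2,1,1)&12&112&1,1,1,2,2,2,2,1\\
(3,2)&12&560&1,1,1,2,2,2,2,1\\
(2,2,1)&18&2688&1,1,1,2,2,3,3,2,2,1\\
(3,2,1)&24&26880&1,1,1,2,2,3,4,3,3,3,1
\end{array}
\]
The varieties $Y(2,1,1)$ and $Y(3,2)$ have the same Betti numbers. Their integral cohomology rings are not isomorphic, since $\sigma_1$ generates $H^2$ and the degrees differ.

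\begin{thebibliography}{BMMT18}
\bibitem[BG92]{BG92} N.~Bergeron, A.~Garsia, \emph{On certain spaces of harmonic polynomials}, Contemp. Math. 138 (1992), 51--86.
\bibitem[BIT17]{BIT17} A.~Bolsinov, A.~Izosimov, D.~Tsonev, \emph{Finite-dimensional integrable systems: a collection of research problems}, J. Geom. Phys. 115 (2017), 2--15.
\bibitem[BMMT18]{BMMT18} A.~Bolsinov, V.~Matveev, E.~Miranda, S.~Tabachnikov, \emph{Open problems, questions, and challenges in finite-dimensional integrable systems}, arXiv:1804.03737.
\bibitem[Bo53]{Bo53} A.~Borel, \emph{La cohomologie mod 2 de certains espaces homog\`enes}, Comment. Math. Helv. 27 (1953), 165--197.
\bibitem[Bo58]{Bo58} R.~Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. 5 (1958), 35--61.
\bibitem[BE97]{BE97} M.~Bousquet-M\'elou, K.~Eriksson, \emph{Lecture hall partitions}, Ramanujan J. 1 (1997), 101--111.
\bibitem[CLS05]{CLS05} S.~Corteel, S.~Lee, C.~Savage, \emph{Enumeration of sequences constrained by the ratio of consecutive parts}, S\'em. Lothar. Combin. 54A (2005).
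\bibitem[DP81]{DP81} C.~De Concini, C.~Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981).
\bibitem[FK26]{FK26} A.~Fonarev, A.~Kuznetsov, \emph{Betti numbers of odd biisotropic symplectic Grassmannians}, arXiv:2610.03309.
\bibitem[GP92]{GP92} A.~Garsia, C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992), 82--138.
\bibitem[HOT18]{HOT18} T.~Hibi, M.~Olsen, A.~Tsuchiya, \emph{Gorenstein properties and integer decomposition properties of lecture hall polytopes}, Mosc. Math. J. 18 (2018).
\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[Ko24]{Ko24} I.~K.~Kozlov, \emph{Geometry of bi-Lagrangian Grassmannian}, arXiv:2409.09855.
\bibitem[Ku15]{Ku15} A.~Kuznetsov, \emph{On K\"uchle varieties with Picard number greater than 1}, Izv. Math. 79 (2015).
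\bibitem[LM11]{LM11} P.~Littig, S.~Mitchell, \emph{Generating varieties for affine Grassmannians}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[Ma95]{Ma95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Pr91]{Pr91} P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Lecture Notes in Math. 1478, Springer, 1991, 130--191.
\bibitem[PS86]{PS86} A.~Pressley, G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.
\bibitem[SVP25]{SVP25} J.~Shen, R.~Van Peski, \emph{Groups with pairings, Hall modules, and Hall--Littlewood polynomials}, arXiv:2504.12405.
\bibitem[Sp76]{Sp76} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976), 452--456.
\bibitem[Ta82]{Ta82} T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982), 575--585.
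\end{thebibliography}

\end{document}
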